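\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\kr}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\title{A short evaluation of the density of primes in arithmetic
progression with a given primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnotetext{{\it 2020 Mathematics Subject Classification}. 11R45, 11A07, 11N69.}}

\begin{abstract}
\noindent
Lenstra expressed the density of the primes $p\equiv a \pmod f$ having a given
rational number $g$ as a primitive root by an infinite series, under the
Generalized Riemann Hypothesis. Moree summed this series in closed form. We give
a short proof of his formula. The terms with indices $n$ and $2n$, for $n$ odd,
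are taken together and are found by counting residue classes.
\end{abstract}

\section{Introduction}
Let $g$ be a rational number that is neither $-1$ nor a square. Artin's
conjecture of 1927 predicts that $g$ is a primitive root for a positive proportion
of all primes. Hooley \cite{Hooley} deduced this, with an explicit value for the
proportion, from the Generalized Riemann Hypothesis (GRH). Lenstra extended
Hooley's method so as to allow a congruence condition on the primes.

Throughout, $p$ denotes a prime, $\zeta_m=e^{2\pi i/m}$, and $a,f$ are coprime
integers with $1\le a\le f$. For $x$ prime to $m$ we write $\sigma_x$ for the
automorphism $\zeta_m\mapsto\zeta_m^x$ of $\Q(\zeta_m)$.

\begin{Thm}[Lenstra \cite{L}]\label{lens}
Put $K_k=\Q(\zeta_k,g^{1/k})$. Set $c_a(k)=1$ if
$\sigma_a\in\Gal(\Q(\zeta_f)/\Q)$ fixes $\Q(\zeta_f)\cap K_k$ pointwise, and
$c_a(k)=0$ if it does not. Define
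$$t(k)=\frac{c_a(k)}{[K_k(\zeta_f):\Q]},\qquad
\delta(a,f,g)=\sum_{k=1}^\infty\mu(k)t(k).$$
Under GRH, the number of primes $p\le x$ with $p\equiv a\pmod f$ for which $g$ is
a primitive root is $\delta(a,f,g)x/\log x+O(x\log\log x/\log^2x)$.
\end{Thm}

Our subject is the following evaluation of this series. It is an unconditional
identity, and only the definitions in Theorem \ref{lens} are needed for it. In
particular it does not depend on the recently announced proofs of GRH, such as
\cite{ERH}.

\begin{Thm}[Moree \cite{M,MII}]\label{main}
Let $h$ be the largest integer for which $g$ is an $h$-th power in $\Q$, let
$\Delta$ be the discriminant of $\Q(\sqrt g)$, and put $b=\Delta/(f,\Delta)$. For
odd $b$ put $\gamma=(-1)^{(b-1)/2}(f,\Delta)$. Set $A(a,f,h)=0$ if $(a-1,f,h)>1$,
and otherwise
$$A(a,f,h)=\prod_{p\mid(a-1,f)}\Bigl(1-\frac1p\Bigr)
\prod_{p\nmid f,\ p\mid h}\Bigl(1-\frac1{p-1}\Bigr)
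\prod_{p\nmid f,\ p\nmid h}\Bigl(1-\frac1{p(p-1)}\Bigr).$$
Then, with $(\frac\gamma a)$ the Kronecker symbol,
$$\delta(a,f,g)=\frac{A(a,f,h)}{\varphi(f)}\left(1+\kr\gamma a
\frac{\mu(2|b|)}{\prod_{p\mid b,\,p\mid h}(p-2)
\prod_{p\mid b,\,p\nmid h}(p^2-p-1)}\right),$$
where the second term in the brackets is read as $0$ for even $b$.
\end{Thm}

Moree's proof starts from a degree formula of Hooley's type and determines the
fields $\Q(\zeta_f)\cap K_k$. It then splits the series into subseries, with three
cases according to $b$ and $(\frac\gamma a)$. The character sum method of Lenstra,
Moree and Stevenhagen \cite[\S\S2, 3, 5]{LMS}, previewed in \cite{St}, gives a more
conceptual proof and applies to many other problems. It uses Kummer theory and
Schinzel's theorem on abelian binomials to identify the Galois group of all radicals
of $g$ with a subgroup of index two in a product of profinite groups. The density
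becomes a Haar integral, and its local factors are then computed. There the prime
$2$, and the case in which $-g$ is a square, call for special attention.

The proof below needs neither the intersections nor the Galois group of the radicals.
For odd $n$, every automorphism of a cyclotomic field extends so as to fix the
\emph{real} $n$-th root of $g$. It follows that $t(n)$ counts the residue classes
$x$ with $x\equiv a\pmod f$ and $x\equiv1\pmod n$, and that $t(n)-t(2n)$ counts those
among them with $(\frac\Delta x)=-1$. On these classes $(\frac\Delta x)$ is constant
if $b\mid n$, and has mean zero otherwise. Summing over $n$ gives the theorem. No
distinction is made according to the sign of $g$ or the power of $2$ in $\Delta$.

Several of the ideas have been used before. Imposing $(\frac gp)=-1$ first and
treating only the odd primes as independent is the idea behind Moree's heuristic
\cite{MI}, to which we return in Section \ref{applic}. A similar sieve computation
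appears in \cite[\S4]{FP}. That the correction factor is the average of a quadratic
character is the central observation of \cite{LMS}. The degree in Lemma
\ref{radical} goes back to \cite{Hooley}, and our proof of it is the classical
constant term argument for binomials. What this note adds is the termwise count
of Lemma \ref{count} and the resulting direct passage from the series to the product.

\section{Preliminaries from algebraic number theory}
Besides finite Galois theory we use two textbook facts on the Kronecker symbol; see
\cite[\S2.2]{C} and \cite[Chapter 9]{MV}.
\begin{itemize}
\item[(K1)] For a non-zero integer $D\equiv0,1\pmod4$, the function
$x\mapsto(\frac Dx)$ on positive integers is a real Dirichlet character modulo $|D|$.
The symbol is multiplicative in $D$.
\item[(K2)] The character $\chi=(\frac\Delta\cdot)$ has conductor $|\Delta|$, and its
Gauss sum $\sum_{j=1}^{|\Delta|}\chi(j)\zeta_{|\Delta|}^j$ is a square root of $\Delta$.
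\end{itemize}
Thus $\sqrt g$ is a rational multiple of the Gauss sum. If $\Delta\mid m$, it therefore
lies in $\Q(\zeta_m)$, and applying $\sigma_x$ to the sum gives
\begin{equation}\label{gauss}
\sigma_x(\sqrt g)=\chi(x)\sqrt g\qquad\text{for }x\in(\Z/m\Z)^*.
\end{equation}

For an odd squarefree integer $n\ge1$, let $\theta$ be the real $n$-th root of $g$
and put
$$d=\frac n{(n,h)},\qquad m=fn|\Delta|,\qquad M=\Q(\zeta_m),$$
$$U=\{x\in(\Z/m\Z)^*:\ x\equiv a\ (\mathrm{mod}\ f),\ \ x\equiv1\ (\mathrm{mod}\ n)\}.$$
This notation is kept in Sections \ref{proof} and \ref{applic}.

\begin{lem}\label{radical}
The number $\theta^d$ is rational, and $X^d-\theta^d$ is the minimal polynomial of
$\theta$ over $M$.
\end{lem}

\begin{proof}
As $\theta^d$ is the real $(n,h)$-th root of $g$, it is rational. It remains to show
that $e=[M(\theta):M]$ is at least $d$. Each conjugate of $\theta$ over $M$ is
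$\theta$ times a power of $\zeta_n\in M$. The product of the conjugates lies in $M$,
and so $\theta^e\in M$. Every automorphism of $M$ commutes with complex conjugation,
and hence maps $\theta^e$ to a real $n$-th root of $g^e$. Since $n$ is odd, the only
such root is $\theta^e$. Thus $\theta^e\in\Q$, and $g^e$ is an $n$-th power in $\Q$.

Let $p\mid d$, so that $p\mid n$ and $p\nmid h$. If $p\nmid e$, then $g$ is a $p$-th
power and hence a $ph$-th power, contrary to the choice of $h$. Therefore $d\mid e$.
\end{proof}

\begin{lem}\label{count}
For odd squarefree $n$ we have
$$t(n)=\frac{\#U}{d\varphi(m)},\qquad
t(2n)=\frac{\#\{x\in U:\chi(x)=1\}}{d\varphi(m)}.$$
\end{lem}

\begin{proof}
The field $N=M(\theta)$ is Galois over $\Q$, of degree $d\varphi(m)$ by Lemma
\ref{radical}. It contains $\zeta_f$, $K_n=\Q(\zeta_n,\theta)$ and
$K_{2n}=K_n(\sqrt g)$. Let $k$ be $n$ or $2n$. Restriction maps $\Gal(N/K_k)$ onto
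$\Gal(\Q(\zeta_f)/\Q(\zeta_f)\cap K_k)$, with kernel $\Gal(N/K_k(\zeta_f))$. So the
number of automorphisms of $N$ that fix $K_k$ pointwise and send $\zeta_f$ to
$\zeta_f^a$ is
$$c_a(k)\,[N:K_k(\zeta_f)]=t(k)\,d\varphi(m).$$

We count them a second time. They all fix $\theta$. The minimal polynomial of $\theta$
over $M$ has rational coefficients, so each $\sigma_x\in\Gal(M/\Q)$ has exactly one
extension to $N$ that fixes $\theta$. This extension fixes $\zeta_n$ and sends
$\zeta_f$ to $\zeta_f^a$ if and only if $x\in U$. By (\ref{gauss}), it fixes $\sqrt g$
if and only if $\chi(x)=1$.
\end{proof}

\section{An Euler product}
For odd squarefree $n$ put $r(n)=\prod_{p\mid n}r(p)$, where
$$r(p)=\frac{(p,h)}p\cdot
\begin{cases}
1/(p-1)&\text{if }p\nmid f,\\
1&\text{if }p\mid f,\ p\mid a-1,\\
0&\text{if }p\mid f,\ p\nmid a-1.
\end{cases}$$
From now on $\sum'$ denotes a sum over odd squarefree $n\ge1$.

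\begin{lem}\label{euler}
If $B$ is odd, squarefree and prime to $f$, then, with absolute convergence,
$$\frac12\sideset{}{'}\sum_{B\mid n}\mu(n)r(n)=
\frac{\mu(|B|)\,A(a,f,h)}{\prod_{p\mid B,\,p\mid h}(p-2)
\prod_{p\mid B,\,p\nmid h}(p^2-p-1)}.$$
\end{lem}

\begin{proof}
Absolute convergence holds because $r(p)=1/(p^2-p)$ for $p\nmid fh$. For $p\mid B$,
the number $1/r(p)-1$ is $p-2$ if $p\mid h$ and $p^2-p-1$ if $p\nmid h$, so it is not
zero. The left hand side therefore equals
$$\frac12\prod_{p\mid B}(-r(p))\prod_{p\nmid2B}(1-r(p))
=\frac{\mu(|B|)}{\prod_{p\mid B}(1/r(p)-1)}\cdot\frac12\prod_{p>2}(1-r(p)).$$
Finally, $\frac12\prod_{p>2}(1-r(p))=A(a,f,h)$. Indeed, $h$ is odd because $g$ is not a
square. If some $p$ divides $(a-1,f,h)$, then $r(p)=1$ and both sides vanish. Otherwise
the factors at odd primes agree by definition, and the factor of $A(a,f,h)$ at $2$ is
$\frac12$ whether $f$ is even or odd.
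\end{proof}

\section{Proof of the main theorem}\label{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be odd and squarefree. By the Chinese remainder theorem, $U$ is empty unless
$(f,n)\mid a-1$, and in that case
$$\frac{\#U}{\varphi(m)}=\frac1{\varphi(\operatorname{lcm}(f,n))}
=\frac1{\varphi(f)}\prod_{p\mid n,\ p\nmid f}\frac1{p-1}.$$
In both cases Lemma \ref{count} gives
\begin{equation}\label{pair}
t(n)=\frac{\#U}{d\varphi(m)}=\frac{r(n)}{\varphi(f)},\qquad
t(n)-t(2n)=\frac1{d\varphi(m)}\sum_{x\in U}\frac{1-\chi(x)}2.
\end{equation}

Suppose that $b\nmid n$. Then the conductor $|\Delta|$ of $\chi$ does not divide $fn$,
so there is a $y\in(\Z/m\Z)^*$ with $y\equiv1\pmod{fn}$ and $\chi(y)=-1$. Since $yU=U$,
we get $\sum_{x\in U}\chi(x)=0$.

Suppose that $b\mid n$. Then $b$ is odd and $\Delta=\gamma b^*$, where
$b^*=(-1)^{(b-1)/2}b\equiv1\pmod4$. In particular $\gamma\equiv\Delta\equiv0$ or
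$1\pmod 4$. As $\gamma\mid f$ and $b^*\mid n$, (K1) shows that for every $x\in U$
$$\chi(x)=\kr\gamma x\kr{b^*}x=\kr\gamma a\kr{b^*}1=\kr\gamma a.$$

Since $0\le t(2n)\le t(n)=r(n)/\varphi(f)$, the series for $\delta(a,f,g)$ converges
absolutely. Grouping its terms in pairs and using (\ref{pair}), we obtain
\begin{align*}
\varphi(f)\,\delta(a,f,g)
&=\varphi(f)\sideset{}{'}\sum_n\mu(n)\bigl(t(n)-t(2n)\bigr)\\
&=\frac12\sideset{}{'}\sum_n\mu(n)r(n)
-\frac12\sideset{}{'}\sum_{b\mid n}\kr\gamma a\mu(n)r(n).
\end{align*}
The first term is $A(a,f,h)$, by Lemma \ref{euler} with $B=1$. For even $b$ the second
sum is empty. An odd $b$ is squarefree and prime to $f$, because the odd part of
$\Delta$ is squarefree. Lemma \ref{euler} with $B=b$, together with
$-\mu(|b|)=\mu(2|b|)$, then gives the stated formula.
\end{proof}

\section{An application}\label{applic}
Moree \cite{MI} showed that a simple heuristic count of the primes in Theorem
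\ref{lens} has the correct main term. He did so by evaluating the heuristic sum in
closed form and comparing the outcome with Theorem \ref{main}. Lemma \ref{count} shows
that the two sides agree term by term, so that neither has to be evaluated. Note that
$\chi(p)=(\frac gp)$ for all but finitely many $p$.

\begin{Thm}[Moree \cite{MI}]
For every $C>0$ we have, unconditionally,
$$2\sum_{\substack{p\le x,\ p\equiv a\ (\mathrm{mod}\ f)\\ \chi(p)=-1,\ (p-1,h)=1}}
\frac{\varphi(p-1)}{p-1}
=\delta(a,f,g)\Li(x)+O_{C,f,g}\Bigl(\frac x{\log^Cx}\Bigr).$$
\end{Thm}

\begin{proof}
For odd $p$, multiplicativity shows that $\sum'_{n\mid p-1}\mu(n)(n,h)/n$ equals
$2\varphi(p-1)/(p-1)$ if $(p-1,h)=1$, and $0$ otherwise. Hence the left hand side is
$$\sideset{}{'}\sum_n\mu(n)\frac{(n,h)}nP_n(x)+O(1),$$
where $P_n(x)$ counts the odd primes $p\le x$ whose class modulo $m$ lies in $U$ and
has $\chi(p)=-1$. Put $z=\log^Cx$. For $n\le z$, the Siegel--Walfisz theorem
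\cite[Chapter 11]{MV} says that each reduced class modulo $m$ contains
$\Li(x)/\varphi(m)+O(x/z^3)$ primes up to $x$. There are $O(z)$ classes, so Lemma
\ref{count} gives
$$\frac{(n,h)}nP_n(x)=\bigl(t(n)-t(2n)\bigr)\Li(x)+O(x/z^2).$$
For $n>z$ we use $P_n(x)\le x/n$ and $0\le t(n)-t(2n)\le r(n)\ll1/(n\varphi(n))$. These
$n$ contribute $O(x/z)$ to the sum above and $O(1/z)$ to
$\delta(a,f,g)=\sum'\mu(n)(t(n)-t(2n))$. Summing over $n$ completes the proof.
\end{proof}

\end{document}
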